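\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\genus}{genus}
\DeclareMathOperator{\cl}{cl}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{remain}{Theorem~\ref{main}}
\newtheorem*{resharp}{Theorem~\ref{sharp}}
\newtheorem*{rehyp}{Theorem~\ref{hyp}}
\newtheorem*{reprop}{Proposition~\ref{mainprop}}
\newtheorem*{pared}{Geometric Decomposition Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Mirrors and a Sharp Genus Bound for Intrinsic Chirality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a graph with no automorphism of order $2$ is intrinsically chiral in a compact, connected, orientable 3-manifold $M$ whenever its genus exceeds $\frac12\big(\dim H_1(M,\Z_2)+\dim H_1(M,\Q)\big)$. This replaces the constant in a theorem of Flapan and Howards by a sharp one. It also removes their hypotheses that $M$ be closed and irreducible and that the genus come from a 3-connected minor. For closed $M$, we show moreover that an embedding of a graph with no automorphism of order $2$ is achiral exactly when it lies on a surface which is pointwise fixed by an orientation reversing homeomorphism of $M$.
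\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be an orientable 3-manifold. An embedded graph $\Gamma\subseteq M$ is called {\it achiral} when the pair $(M,\Gamma)$ has a homeomorphism that reverses the orientation of $M$, and {\it chiral} otherwise. An abstract graph with no achiral embedding in $M$ is {\it intrinsically chiral} in $M$.

In $S^3$, this property is closely tied to non-planarity. Flapan \cite{Fl} proved that a non-planar graph is intrinsically chiral in $S^3$ if it has no automorphism of order $2$, and Jiang and Wang \cite{JW} proved that only planar graphs can be pointwise fixed by an orientation reversing homeomorphism of $S^3$. Some restriction on automorphisms is necessary, because all of the complete graphs $K_{4n}$ have achiral embeddings in $S^3$ \cite{FW}.

In other manifolds, non-planarity has to be replaced by large genus. Following \cite{FH}, we give a closed connected surface $S$ the genus $1-\chi(S)/2$, so that the projective plane has genus $\frac12$. The {\it genus} of a graph is the least genus of such a surface, orientable or not, that contains it. For a closed irreducible $M$, let $N_M$ be the maximum of $2$ and the largest size of a family of disjoint, non-parallel, incompressible tori in $M$, and put $n_M=\dim H_1(M,\Z_2)+N_M$. Flapan and Howards proved the following.

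\begin{theorem}\label{FHthm}\cite{FH}
Let $M$ be a closed, connected, orientable, irreducible 3-manifold, and let $\gamma$ be a graph with no automorphism of order $2$. If some 3-connected minor of $\gamma$ has genus greater than $n_M$, then $\gamma$ is intrinsically chiral in $M$.
\end{theorem}

Later, Flapan and Yu \cite{FY} extended the rigidity theorem of \cite{Fl}, and with it many symmetry results for $S^3$, to integral homology spheres. As far as we know, Theorem~\ref{FHthm} has remained the best result for general manifolds. It leaves open whether the tori really contribute to the bound, and what happens when $M$ is reducible. Our main result answers both questions. For a compact 3-manifold $M$, we define
$$m_M=\frac{\dim H_1(M,\Z_2)+\dim H_1(M,\Q)}{2}.$$

\begin{theorem}\label{main}
Let $M$ be a compact, connected, orientable 3-manifold, and let $\gamma$ be a graph with no automorphism of order $2$. If $\genus(\gamma)>m_M$, then $\gamma$ is intrinsically chiral in $M$.
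\end{theorem}

Passing to a minor cannot raise the genus, and $m_M\leq \dim H_1(M,\Z_2)\leq n_M-2$ whenever $n_M$ is defined. So Theorem~\ref{main} implies Theorem~\ref{FHthm}, with a smaller constant for every $M$. For example, if $M$ is any $\Z_2$-homology sphere then $m_M=0$, and Theorem~\ref{main} applies to all non-planar graphs with no automorphism of order $2$. By contrast, $n_M$ is unbounded even among Seifert fibered homology spheres.

Our next result shows that no smaller function of the two dimensions can take the place of $m_M$.

\begin{theorem}\label{sharp}
For any integers $0\leq b\leq d$, there is a closed, connected, orientable 3-manifold $M$ with $\dim H_1(M,\Q)=b$ and $\dim H_1(M,\Z_2)=d$, in which some graph of genus $m_M$ with no non-trivial automorphism has an achiral embedding. If $b=d$, then $M$ can be taken to be irreducible.
\end{theorem}

Theorem~\ref{main} rests on a description of the achiral embeddings themselves. By a {\it mirror} in $M$ we mean a compact surface $F\subseteq M$ which is pointwise fixed by some orientation reversing homeomorphism of $M$. The surface may be disconnected, may be one-sided, and may have boundary. The homeomorphism need not have finite order.

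\begin{theorem}\label{mirror}
Let $M$ be a closed, connected, orientable 3-manifold, and let $\gamma$ be a graph with no automorphism of order $2$. An embedding of $\gamma$ in $M$ is achiral if and only if it is contained in a mirror.
\end{theorem}

It follows that the best constant for an individual closed manifold is the largest genus of a connected mirror in it (Corollary~\ref{best}). For hyperbolic manifolds we can express the answer in terms of isometries. We call a 2-dimensional component of the fixed point set of an orientation reversing isometric involution a {\it reflecting surface}.

\begin{theorem}\label{hyp}
Let $M$ be a closed, connected, orientable, hyperbolic 3-manifold, and let $\gamma$ be a graph of genus at least $1$ with no automorphism of order $2$. Then $\gamma$ has an achiral embedding in $M$ if and only if $\gamma$ embeds in a reflecting surface of $M$.
\end{theorem}

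In particular, if $M$ has no reflecting surface then all of these graphs are intrinsically chiral in $M$, however large its homology may be.

The proof of Theorem~\ref{FHthm} in \cite{FH} trades $M$ for another manifold $M'$ in which the graph is fixed by an involution. It then uses Kobayashi's inequality \cite{Ko}, which bounds the genus of the fixed surfaces of an orientation reversing involution of $M'$ by $m_{M'}$. The term $N_M$ accounts for the homology created in passing from $M$ to $M'$. We keep both the manifold and the embedding, and make the homeomorphism an involution only on a neighborhood of the graph. We then use the intersection form of the mapping torus to extend Kobayashi's inequality to arbitrary mirrors. The idea of applying the characteristic decomposition and Mostow rigidity to the exterior of the graph, pared along its edges, comes from \cite{Fl} and \cite{FH}.

We work in the piecewise linear category. Graphs are finite and connected, have at least one edge, have no loops or multiple edges, and are embedded in the interior of $M$. A given homeomorphism of $(M,\Gamma)$ enters our arguments only through its action on the exterior of $\Gamma$, so the results on intrinsic chirality hold equally in the smooth setting of \cite{FH} and \cite{FY}.

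Section 2 contains the examples for Theorem~\ref{sharp}. In Section 3 we deduce Theorems~\ref{main}, \ref{mirror} and \ref{hyp} from a proposition on the existence of mirrors, whose proof occupies Section 4.

\bigskip

\section{Achiral embeddings of maximal genus}

To prove Theorem~\ref{sharp}, we need asymmetric graphs that use up all the genus of a given surface.

\begin{prop}\label{test}
Every closed connected surface $S$ contains a graph $\gamma_S$ which has no non-trivial automorphism and satisfies $\genus(\gamma_S)=\genus(S)$.
\end{prop}

\begin{proof}
Let $\lambda$ be the 1-skeleton of a simplicial triangulation of $S$, with $v$ vertices and $e$ edges. Then $e=3v-3\chi(S)$. If $\lambda$ embeds in a closed connected surface $S'$, then Euler's formula gives $e\leq 3v-3\chi(S')$, and so $\chi(S')\leq\chi(S)$. Thus $\genus(\lambda)=\genus(S)$.

Number the edges of $\lambda$, and form $\gamma_S$ by placing $i$ new vertices on the $i$th edge. This does not affect the genus. The old vertices are those of valence at least $3$, so an automorphism of $\gamma_S$ induces an automorphism of $\lambda$. The latter preserves the number of new vertices on each edge, and hence takes each edge of $\lambda$ to itself. Every vertex of $\lambda$ is the only common endpoint of some pair of edges. Therefore the automorphism fixes all the old vertices, and so it is trivial.
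\end{proof}

\begin{resharp}
For any integers $0\leq b\leq d$, there is a closed, connected, orientable 3-manifold $M$ with $\dim H_1(M,\Q)=b$ and $\dim H_1(M,\Z_2)=d$, in which some graph of genus $m_M$ with no non-trivial automorphism has an achiral embedding. If $b=d$, then $M$ can be taken to be irreducible.
\end{resharp}

\begin{proof}
Reflecting the first factor of $S^2\times S^1$ gives an orientation reversing involution that fixes a torus. Changing the sign of one homogeneous coordinate gives an orientation reversing involution of $\R P^3$ that fixes a projective plane. Starting from a reflection of $S^3$, we take the equivariant connected sum with $b$ copies of $S^2\times S^1$ and $d-b$ copies of $\R P^3$, using invariant balls centered on the fixed surfaces. The resulting manifold $M$ has $H_1(M,\Z)\cong\Z^b\oplus\Z_2^{d-b}$. It has an orientation reversing involution which fixes a closed connected surface $S$ of genus $b+\frac{d-b}{2}=m_M$. The graph $\gamma_S\subseteq S$ of Proposition~\ref{test} is then achiral in $M$.

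If $b=d=0$, then $M=S^3$ is irreducible. If $b=d\geq1$, we use instead the manifolds of \cite[Proposition 1]{FH}. These are closed, orientable and irreducible, and have an orientation reversing involution fixing a closed orientable surface of genus $d$. They are obtained from the connected sum of $d$ copies of $S^2\times S^1$ by replacing two solid tori with knot exteriors in a way that preserves first homology. So they have $H_1\cong\Z^d$, and Proposition~\ref{test} applies as before.
\end{proof}

\bigskip

\section{Mirrors and intrinsic chirality}

We first extend the notions of genus and of the constant $m_M$.

\begin{definition}
For a compact surface $F$, let $\widehat F$ be the closed surface obtained by capping off each boundary circle with a disk, and put $\genus(F)=\frac12\dim H_1(\widehat F,\Z_2)$. For a finitely generated abelian group $G$, put
$$\mu(G)=\frac{\dim (G\otimes\Z_2)+\dim (G\otimes\Q)}{2}.$$
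\end{definition}

Thus $\genus(F)$ is additive over components, and $2\genus(F)$ is the rank of the mod $2$ intersection form on $H_1(F,\Z_2)$. Also $m_M=\mu(H_1(M,\Z))$. The function $\mu$ is additive over direct sums, and it does not increase on passing to a subgroup or a quotient. For the first summand of $\mu$, this holds because $\dim(G\otimes \Z_2)$ is the least number of generators of $G\otimes\Z_{(2)}$ over the principal ideal domain $\Z_{(2)}$.

The following proposition will be proved in Section 4.

\begin{prop}\label{mainprop}
Let $\Gamma$ be a finite union of disjoint graphs in a closed, connected, orientable 3-manifold $M$. Suppose that some orientation reversing homeomorphism of $(M,\Gamma)$ fixes each vertex of $\Gamma$. Then $\Gamma$ is contained in a mirror $F\subseteq M$ which deformation retracts onto $\Gamma$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{mirror}]
A graph contained in a mirror is achiral by definition. Conversely, let $\Gamma$ be an embedding of $\gamma$ and let $f$ be an orientation reversing homeomorphism of $(M,\Gamma)$. As in \cite{FH}, we pass to an odd power. The automorphism of $\gamma$ induced by $f$ has odd order $q$, since otherwise one of its powers would have order $2$. So $f^q$ reverses orientation and fixes each vertex, and Proposition~\ref{mainprop} applies.
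\end{proof}

Next we bound the genus of a mirror. Let $h$ be an orientation reversing homeomorphism of a closed, connected, oriented 3-manifold $M$ which fixes a compact surface $F$ pointwise. The mapping torus
$$T_h=M\times[0,1]/(x,1)\sim(h(x),0)$$
is a closed 4-manifold containing $F\times S^1$. Hence each class $a\in H_1(F)$ determines a class $a\times S^1\in H_2(T_h)$, with coefficients in $\Z$ or in $\Z_2$.

\begin{lemma}\label{torus}
For all $a,b\in H_1(F,\Z_2)$, the mod $2$ intersection numbers in $T_h$ and in $F$ satisfy
$$(a\times S^1)\cdot(b\times S^1)=a\cdot b.$$
\end{lemma}

\begin{proof}
Represent $a$ and $b$ by transverse closed 1-manifolds in the interior of $F$. Let $\nu$ be the normal line bundle of the locally flat hypersurface $\mathrm{int}(F)\times S^1$ in $T_h$. Because $h$ reverses orientation and is the identity on $F$, it exchanges the two local sides of $F$ at each interior point $p$. So $\nu$ is non-trivial over each circle $\{p\}\times S^1$.

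Push $a\times S^1$ along a generic section of $\nu$. The result meets $b\times S^1$ transversely, at the zeros of the section on the circles $\{p\}\times S^1$ with $p\in a\cap b$. Each of these circles contains an odd number of zeros.
\end{proof}

\begin{prop}\label{bound}
Let $F$ be a mirror in a closed, connected, orientable 3-manifold $M$, and let $G$ be the image of $i_*:H_1(F,\Z)\to H_1(M,\Z)$. Then $\genus(F)\leq\mu(G)\leq m_M$.
\end{prop}

\begin{proof}
Let $h$ be an orientation reversing homeomorphism fixing $F$ pointwise. Define
$$\phi:H_1(F,\Z)\to \mathrm{Hom}(H_1(F,\Z),\Z_2),\qquad \phi(a)(b)=a\cdot b \bmod 2.$$
Since $H_1(F,\Z_2)=H_1(F,\Z)\otimes\Z_2$, the image of $\phi$ has dimension $2\genus(F)$. Let $K$ be the kernel of $i_*$. The $\Z_2$-vector space $\mathrm{im}(\phi)/\phi(K)$ is a quotient of $H_1(F,\Z)/K\cong G$. Hence
$$2\genus(F)\leq \dim(G\otimes\Z_2)+\dim\phi(K).$$

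To estimate the last term, consider the exact Wang sequence
$$H_2(M,\Z)\longrightarrow H_2(T_h,\Z)\longrightarrow H_1(M,\Z),$$
whose second map sends $a\times S^1$ to $\pm i_*(a)$. If $a\in K$, then $a\times S^1$ is homologous to a class $z\in H_2(M,\Z)$ lying in a fiber. For any $b$, the cycle $b\times S^1$ crosses this fiber transversely in a copy of $b$. So by Lemma~\ref{torus},
$$\phi(a)(b)=z\cdot i_*(b) \bmod 2,$$
where $z\cdot i_*(b)$ is the integer intersection number in the oriented manifold $M$. Thus every element of $\phi(K)$ is a composition
$$H_1(F,\Z)\xrightarrow{\ i_*\ } G\longrightarrow\Z\longrightarrow\Z_2.$$
These compositions form a $\Z_2$-vector space of dimension $\dim(G\otimes\Q)$. Therefore $\dim\phi(K)\leq\dim(G\otimes\Q)$, and so $\genus(F)\leq\mu(G)$. Finally, $\mu(G)\leq m_M$ because $G$ is a subgroup of $H_1(M,\Z)$.
\end{proof}

We can now prove our main result.

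\begin{remain}
Let $M$ be a compact, connected, orientable 3-manifold, and let $\gamma$ be a graph with no automorphism of order $2$. If $\genus(\gamma)>m_M$, then $\gamma$ is intrinsically chiral in $M$.
\end{remain}

\begin{proof}
Suppose that $\Gamma$ is an achiral embedding of $\gamma$ in $M$. We must show that $\genus(\gamma)\leq m_M$. If $M$ is closed, then $\Gamma$ lies in a mirror $F$ by Theorem~\ref{mirror}, and Proposition~\ref{bound} gives $\genus(\gamma)\leq\genus(F)\leq m_M$.

Suppose that $\partial M\neq\emptyset$. Taking an odd power as before, we obtain an orientation reversing homeomorphism of $(M,\Gamma)$ that fixes each vertex. Let $DM=M\cup\overline M$ be the double of $M$, and let $\overline\Gamma\subseteq\overline M$ be the second copy of $\Gamma$. The doubled homeomorphism reverses the orientation of $DM$, preserves $\Gamma\cup\overline\Gamma$, and fixes each vertex. By Proposition~\ref{mainprop}, there is a mirror $F\subseteq DM$ which deformation retracts onto $\Gamma\cup\overline\Gamma$.

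The surface $F$ has two components, and each contains a copy of $\gamma$. The image $G$ of $H_1(F,\Z)$ in $H_1(DM,\Z)$ is contained in the image of $H_1(M,\Z)\oplus H_1(\overline M,\Z)$. Hence Proposition~\ref{bound} gives
$$2\genus(\gamma)\leq\genus(F)\leq\mu(G)\leq 2m_M.\qedhere$$
\end{proof}

\begin{remark}
This argument bounds by $m_M$ the genus of any subgraph whose vertices are all fixed by an orientation reversing homeomorphism of $(M,\Gamma)$. Every automorphism has an odd power whose order is a power of $2$. So a graph $\gamma$, with or without automorphisms of order $2$, is intrinsically chiral in $M$ provided that each automorphism of order $2^r$, $r\geq0$, fixes all the vertices of some subgraph of genus greater than $m_M$.
\end{remark}

\begin{corollary}\label{best}
Let $M$ be a closed, connected, orientable 3-manifold which has an orientation reversing homeomorphism. The least number that can replace $m_M$ in Theorem~\ref{main} is the largest genus of a connected mirror in $M$.
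\end{corollary}

\begin{proof}
An orientation reversing homeomorphism can be isotoped to restrict to a reflection of a ball, so mirrors exist. By Proposition~\ref{bound}, there is a connected mirror $F$ of largest genus. By Theorem~\ref{mirror}, $\genus(F)$ can replace $m_M$. No smaller number can, since the graph $\gamma_{\widehat F}$ of Proposition~\ref{test} can be isotoped off the capping disks and into $F$.
\end{proof}

We end this section with the hyperbolic case. The description of the subgroup $Z$ in the proof is known from the study of fixed subgroups; see Lin and Wang \cite{LW}.

\begin{rehyp}
Let $M$ be a closed, connected, orientable, hyperbolic 3-manifold, and let $\gamma$ be a graph of genus at least $1$ with no automorphism of order $2$. Then $\gamma$ has an achiral embedding in $M$ if and only if $\gamma$ embeds in a reflecting surface of $M$.
\end{rehyp}

\begin{proof}
A reflecting surface is a mirror, which proves one implication. Conversely, suppose that $\gamma$ has an achiral embedding. By Theorem~\ref{mirror}, it lies in a mirror $F$, which we may take to be connected and to have non-empty boundary. Then $\genus(F)\geq1$. Let $h$ be an orientation reversing homeomorphism fixing $F$ pointwise.

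Choose $x\in F$, and write $M=\HH^3/\pi$ with $\pi=\pi_1(M,x)$. By Mostow rigidity \cite{Mo}, $h_*:\pi\to\pi$ is conjugation by an isometry $t$ of $\HH^3$. This isometry descends to an isometry $\iota$ of $M$ homotopic to $h$, and so it reverses orientation. Let $Z\subseteq\pi$ be the subgroup of elements that commute with $t$. Then $Z$ contains the image of $\pi_1(F,x)$, so the inclusion of $F$ lifts to a map $p:F\to B=\HH^3/Z$.

The manifold $T_h$ is aspherical. Its fundamental group is $\pi\rtimes\langle s\rangle$, where $s$ is the suitably oriented loop $\{x\}\times S^1$ and acts as conjugation by $t$. The inclusion of the subgroup $Z\times\langle s\rangle$ is induced by a map $j:B\times S^1\to T_h$. By asphericity, the inclusion of $F\times S^1$ in $T_h$ is homotopic to $j\circ(p\times\mathrm{id})$. Define a bilinear form on $H_1(B,\Z_2)$ by $q(u,v)=j_*(u\times S^1)\cdot j_*(v\times S^1)$. Lemma~\ref{torus} gives
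\begin{equation}\label{pullback}
a\cdot b=q(p_*a,p_*b)\qquad\text{for all } a,b\in H_1(F,\Z_2).
\end{equation}

\medskip
\noindent{\bf Claim 1:} $t$ is the reflection in a plane $\Pi$, and $\Sigma=\Pi/Z$ is a reflecting surface of $M$.
\medskip

\noindent{\bf Proof of Claim 1:} By (\ref{pullback}), $\dim H_1(B,\Z_2)\geq2\genus(F)\geq2$. So $Z$ is not cyclic. The non-trivial elements of $\pi$ are loxodromic, and those with a given axis lie in a cyclic group. Hence $Z$ contains two elements with different axes. As $t$ commutes with both, it fixes their attracting and repelling points. Thus $t$ reverses orientation and fixes at least three points at infinity, so it is the reflection in a plane $\Pi$.

It follows that $\iota$ is an involution and that $Z$ is the stabilizer of $\Pi$ in $\pi$. The fixed point set of $\iota$ is a closed totally geodesic submanifold. The preimage of the component containing the image of $\Pi$ is a disjoint union of planes, one of which is $\Pi$. So this component is $\Pi/Z$.

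\medskip
\noindent{\bf Claim 2:} Under the deformation retraction of $B$ onto $\Sigma$, the form $q$ is the mod $2$ intersection form of $\Sigma$.
\medskip

\noindent{\bf Proof of Claim 2:} Choose a base point in $\Sigma$ and a lift of it in $\Pi$. This identifies the fundamental group of the mapping torus $T_\iota$ with the same group $\pi\rtimes\langle s\rangle$, and $\pi_1(\Sigma\times S^1)$ with $Z\times\langle s\rangle$. So there is a homotopy equivalence $T_\iota\to T_h$ whose restriction to $\Sigma\times S^1$ is homotopic to the restriction of $j$. Homotopy equivalences of closed manifolds preserve mod $2$ intersection numbers. The claim now follows from Lemma~\ref{torus} applied to $\iota$ and $\Sigma$.

\medskip

Let $U$ be a complement of the radical of the intersection form in $H_1(F,\Z_2)$. The form on $U$ is non-degenerate and isomorphic to that of $\widehat F$. By (\ref{pullback}) and Claim 2, $p_*$ embeds $U$ isometrically in $H_1(\Sigma,\Z_2)$, and the image is an orthogonal summand. Every non-degenerate symmetric bilinear form over $\Z_2$ is the intersection form of a closed connected surface, which is unique up to homeomorphism. If $\Sigma'$ is the surface corresponding to the orthogonal complement of $p_*(U)$, then $\Sigma\cong\widehat F\#\Sigma'$. Since $F$ has non-empty boundary, it embeds in $\Sigma$, and hence so does $\gamma$.
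\end{proof}

\bigskip

\section{Proof of Proposition~\ref{mainprop}}

The difficulty in Proposition~\ref{mainprop} lies at the vertices of valence at least $4$. On a small sphere around such a vertex, punctured by the edges, the given homeomorphism need not be isotopic to a reflection. We will change the homeomorphism until it preserves a family of curves that cuts each of these spheres into pieces with at most three holes. To do so by induction, we use the following terminology.

\begin{definition}
Let $X$ be a compact oriented 3-manifold, possibly disconnected, with no closed components. Let $C$ be a finite union of disjoint simple closed curves in $\partial X$. The closures of the components of $\partial X-C$ are called {\it faces}. We call $(X,C)$ a {\it marked manifold} if every face is a planar surface with non-empty boundary and every curve of $C$ lies in two different faces. A {\it symmetry} of $(X,C)$ is an orientation reversing homeomorphism of $X$ which takes each curve of $C$ and each face to itself.
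\end{definition}

A simple closed curve in a planar surface separates it. So adding further disjoint curves to $C$ always gives another marked manifold.

\begin{definition}
The {\it complexity} of a marked manifold is
$$\kappa(X,C)=\sum_S\max\{|\partial S|-3,\,0\},$$
where the sum is over the faces and $|\partial S|$ is the number of boundary circles of $S$. We call $(X,C)$ {\it refinable} if there is a family of curves $C'\supseteq C$ such that $(X,C')$ has complexity $0$ and has a symmetry.
\end{definition}

\begin{definition}
A {\it compressing disk} for $(X,C)$ is a properly embedded disk in $X$ whose boundary lies in the interior of a face and does not bound a disk in that face.
\end{definition}

We will need the characteristic decomposition of Jaco--Shalen and Johannson, together with Thurston's hyperbolization theorem, for pared manifolds. We combine them in one statement. They are used in the same form in \cite[Section 4]{FH}; see also \cite{BS}.

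\begin{pared}\cite{JS,Jo,Th}
Let $X$ be a compact, connected, orientable, irreducible 3-manifold with non-empty boundary. Let $P\subseteq\partial X$ be a union of disjoint incompressible annuli such that $\partial X-P$ is incompressible. Then there is a finite union $\Omega$ of disjoint, properly embedded, incompressible annuli and tori, with $\partial\Omega\subseteq\partial X-P$, which has the following properties.
\begin{enumerate}
\item Every homeomorphism of $(X,P)$ is isotopic, through homeomorphisms of $(X,P)$, to one that preserves $\Omega$.
\item Let $W$ be a component of $X$ cut along $\Omega$, and let $Q$ be the part of $\partial W$ coming from $P\cup\Omega$. Then $W$ is Seifert fibered, or $W$ is an $I$-bundle over a compact surface $B$ with $Q$ the preimage of $\partial B$, or $W-Q$ has a complete hyperbolic metric of finite volume with totally geodesic boundary.
\end{enumerate}
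\end{pared}

Throughout the proof, isotopies of the boundary of a 3-manifold are extended over a collar without comment.

\begin{reprop}
Let $\Gamma$ be a finite union of disjoint graphs in a closed, connected, orientable 3-manifold $M$. Suppose that some orientation reversing homeomorphism of $(M,\Gamma)$ fixes each vertex of $\Gamma$. Then $\Gamma$ is contained in a mirror $F\subseteq M$ which deformation retracts onto $\Gamma$.
\end{reprop}

\begin{proof}
The argument has eight steps. Steps 2 through 6 concern arbitrary marked manifolds, and we return to $\Gamma$ in Step 7.

\bigskip
\noindent{\bf Step 1: We make the exterior of $\Gamma$ into a marked manifold with a symmetry.}
\bigskip

Let $N(\Gamma)$ be a regular neighborhood of $\Gamma$. For each edge $e$, let $D_e$ be the meridian disk of $N(\Gamma)$ dual to $e$, which meets $\Gamma$ in one interior point of $e$. These disks cut $N(\Gamma)$ into balls $B_v$, one for each vertex $v$. The pair $(B_v,B_v\cap\Gamma)$ is the cone on $(\partial B_v,\partial B_v\cap\Gamma)$ with apex $v$. Put
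$$X_\Gamma=\cl(M-N(\Gamma)),\qquad C_\Gamma=\bigcup_e\partial D_e.$$
The faces are the planar surfaces $B_v\cap X_\Gamma$. Since $\Gamma$ has no loops and no isolated vertices, $(X_\Gamma,C_\Gamma)$ is a marked manifold.

The given homeomorphism fixes each vertex, and hence takes each edge to itself. By the uniqueness of regular neighborhoods, we may isotope it so that it preserves every $B_v$ and every $D_e$. Its restriction to $X_\Gamma$ is then a symmetry.

\bigskip
\noindent{\bf Step 2: Given a marked manifold $(X,C)$ with a symmetry, we find a manifold $X'$ with irreducible components and with $\partial X'=\partial X$, such that $(X',C)$ has a symmetry, and such that $(X,C)$ is refinable if $(X',C)$ is.}
\bigskip

A symmetry preserves each component of $X$, so we may assume that $X$ is connected. We need the uniqueness of the prime decomposition relative to the boundary, and we recall the usual argument (compare \cite{Ha}).

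For a finite family $\mathcal S$ of disjoint spheres in the interior of $X$, let $X_{\mathcal S}$ be obtained by cutting $X$ along $\mathcal S$, capping off the new boundary spheres with balls, and discarding all components homeomorphic to $S^3$. Call $\mathcal S$ {\it complete} if every component of $X_{\mathcal S}$ is irreducible. Complete families exist by Kneser's theorem. We write $X_{\mathcal S}\approx X_{\mathcal T}$ if there is an orientation preserving homeomorphism between these manifolds which is the identity on $\partial X$.

We claim that $X_{\mathcal S}\approx X_{\mathcal T}$ whenever $\mathcal S$ and $\mathcal T$ are complete. Cutting and capping along a sphere that bounds a ball only splits off a copy of $S^3$. So enlarging a complete family does not change $X_{\mathcal S}$ up to $\approx$, which proves the claim when $\mathcal S$ and $\mathcal T$ are disjoint.

In general, make the two families transverse, and choose a circle of intersection that bounds an innermost disk in $\mathcal T$. Surgery along this disk turns a sphere $\sigma\in\mathcal S$ into two spheres $\sigma_1$ and $\sigma_2$, which we push off $\sigma$. The three spheres cobound a 3-sphere with three balls removed. Let $\mathcal S^+=\mathcal S\cup\{\sigma_1,\sigma_2\}$ and $\mathcal S^*=\mathcal S^+-\{\sigma\}$. After cutting and capping along $\mathcal S^*$, the sphere $\sigma$ bounds a ball. Hence $X_{\mathcal S^*}\approx X_{\mathcal S^+}\approx X_{\mathcal S}$. So $\mathcal S^*$ is complete, and it meets $\mathcal T$ in fewer circles than $\mathcal S$ does. The claim follows by induction.

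Now fix a complete family $\mathcal S$. Write $X_{\mathcal S}=X'\sqcup Y$, where $Y$ is the union of the closed components. A symmetry $h$ of $(X,C)$ induces an orientation reversing homeomorphism $X_{\mathcal S}\to X_{h(\mathcal S)}\approx X_{\mathcal S}$ which agrees with $h$ on $\partial X$. This restricts to a symmetry of $(X',C)$ and to an orientation reversing homeomorphism $h_Y$ of $Y$.

Suppose that $C'\supseteq C$ and that $g$ is a symmetry of $(X',C')$. The manifold $X$ is the oriented connected sum of the components of $X'\sqcup Y$ and some copies of $S^2\times S^1$. Oriented connected sums are well defined up to homeomorphisms that preserve orientation and are the identity on the boundary. Therefore $g$, $h_Y$, and reflections of the copies of $S^2\times S^1$ together give an orientation reversing homeomorphism of $X$ which agrees with $g$ on $\partial X$. This is a symmetry of $(X,C')$. Hence $(X,C)$ is refinable if $(X',C)$ is.

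\bigskip
\noindent{\bf Step 3: We show that if $X$ has irreducible components and $(X,C)$ has a symmetry, then compressing the faces as far as possible gives a marked manifold with a symmetry.}
\bigskip

This is a relative form of the uniqueness of Bonahon's characteristic compression body \cite{Bo}. We prove it by the method of roots of Hog-Angeloni and Matveev \cite{HM}.

For a compressing disk $D$, let $X_D\subseteq X$ be the result of removing a thin open neighborhood of $D$. Its components are irreducible. The curve $\partial D$ separates its face, with boundary circles on both sides. So $(X_D,C)$ is a marked manifold in which one face has been replaced by two, each containing one copy of $D$. The boundary circles of the old face are divided between the two new faces, and hence $\kappa(X_D,C)\leq\kappa(X,C)$.

The number of faces is at most twice the number of curves in $C$. So every sequence of compressions ends at a marked manifold $(R,C)$ with no compressing disk, which we call a {\it root} of $(X,C)$. Two roots are {\it equivalent} if there is an orientation preserving homeomorphism between them which is the identity near $C$.

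\medskip
\noindent{\bf Claim:} Any two roots of $(X,C)$ are equivalent.
\medskip

\noindent{\bf Proof of Claim:} We use downward induction on the number of faces, with $C$ fixed. There is nothing to prove if $(X,C)$ has no compressing disk. Otherwise, for each compressing disk $D$, the roots of $(X_D,C)$ form a single equivalence class $R(D)$ by induction. This class is unchanged by isotopies of $D$ away from $C$. It suffices to show that $R(D)=R(E)$ for any two transverse compressing disks. We do this by a second induction, on the number of components of $D\cap E$.

Suppose that $D\cap E=\emptyset$. If $\partial D$ and $\partial E$ cobound an annulus in a face, then by irreducibility $D$, $E$, and this annulus bound a ball. So $D$ and $E$ are isotopic away from $C$, and $R(D)=R(E)$. If they do not cobound such an annulus, then $E$ is a compressing disk for $(X_D,C)$. Indeed, a disk bounded by $\partial E$ in a face of $X_D$ would have to contain exactly one copy of $D$, and deleting that copy would leave such an annulus. Likewise $D$ is a compressing disk for $(X_E,C)$. Any root of $(X_D)_E=(X_E)_D$ then belongs to both $R(D)$ and $R(E)$.

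Suppose next that $D\cap E\neq\emptyset$. If the intersection contains a circle, we surger $D$ along an innermost disk of $E$ and push the resulting disk off $D$. This gives a compressing disk $D'$. If the intersection consists of arcs, we surger $D$ along an outermost disk of $E$, obtaining two disks disjoint from $D$ with boundaries in the same face. The curve $\partial D$ is a band sum of their boundaries, so at least one of them is a compressing disk $D'$. In both cases $D'$ is disjoint from $D$ and meets $E$ in fewer components than $D$ does. Hence $R(D)=R(D')=R(E)$, and the claim is proved.

\medskip

Now let $h$ be a symmetry of $(X,C)$, and let $(R,C)$ be a root. Then $(h(R),C)$ is also a root. Composing $h|R$ with an equivalence $h(R)\to R$ gives an orientation reversing homeomorphism of $R$ which preserves each curve of $C$ and each of its two sides. This is a symmetry of $(R,C)$.

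\bigskip
\noindent{\bf Step 4: We show that if $D$ is a compressing disk and $(X_D,C)$ is refinable, then $(X,C)$ is refinable.}
\bigskip

We recover $X$ from $X_D$ by gluing together two disks $D_1$ and $D_2$, which lie in different faces $S_1$ and $S_2$ of $(X_D,C)$. Let $g$ be a symmetry of $(X_D,C')$, where $C'\supseteq C$ and $\kappa(X_D,C')=0$. For $i=1,2$, choose a thin collar $A_i\subseteq S_i$ of one boundary circle of $S_i$, meeting no other curve of $C'$. After an isotopy through symmetries, $g(A_i)=A_i$.

Any two disks in the interior of $S_i$ are isotopic in $S_i$. So after transporting $C'$, $g$, and the collars by an isotopy of $X_D$ that fixes $C$, we may assume that $D_i$ lies in the interior of $A_i$. A further isotopy of $g$, supported near the interiors of the $A_i$, makes $g(D_i)=D_i$. Both restrictions $g|D_i$ reverse orientation, and all orientation reversing homeomorphisms of a disk are isotopic. So we can also arrange that the two restrictions correspond under the gluing map.

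Now $g$ descends to a symmetry of $(X,C'')$, where
$$C''=C'\cup\partial A_1\cup\partial A_2\cup\partial D.$$
Two of the faces of $(X,C'')$ are the pairs of pants $\cl(A_i-D_i)$, and the others are homeomorphic to faces of $(X_D,C')$. Thus $\kappa(X,C'')=0$.

\bigskip
\noindent{\bf Step 5: Suppose that $X$ has irreducible components, and that $(X,C)$ has a symmetry, no compressing disk, and positive complexity. We find a curve $c$ such that $(X,C\cup c)$ has a symmetry and smaller complexity.}
\bigskip

Let $h$ be a symmetry, and let $S$ be a face with $n\geq4$ boundary circles. We will change $h$ only on the component of $X$ containing $S$, so we may assume that $X$ is connected.

No face is a disk. For if one were, the adjacent face would also be a disk, since there is no compressing disk. Their union would be a sphere in $\partial X$, and by irreducibility $X$ would be a ball with only these two faces. This contradicts the existence of $S$. By the Loop Theorem every face is $\pi_1$-injective in $X$, and it follows that every curve of $C$ is as well.

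Let $P$ be a regular neighborhood of $C$ in $\partial X$. We have just verified the hypotheses of the Geometric Decomposition Theorem for $(X,P)$, and we let $\Omega$ be the resulting family. After an isotopy, $h$ preserves $P$, each component of $\partial P$, and $\Omega$.

Put $S_0=\cl(S-P)$. We call a simple closed curve in the interior of $S_0$ {\it splitting} if it has at least two boundary circles of $S_0$ on each side. Adding a splitting curve to $C$ lowers the complexity by one. It is therefore enough to find
\begin{itemize}
\item[$(*)$] a splitting curve $c$, and an orientation reversing homeomorphism $h'$ of $(X,P)$ preserving each component of $\partial P$, such that $h'(c)$ is isotopic to $c$ in $S_0$.
\end{itemize}
Indeed, such an $h'$ can be isotoped to preserve $c$ and each curve of $C$. It does not exchange the sides of $c$, because it preserves the boundary circles on either side. So it becomes a symmetry of $(X,C\cup c)$.

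Suppose first that some component $c$ of $\partial\Omega$ is a splitting curve. Then $h(c)$ is equal to $c$ or disjoint from it, and the two curves induce the same partition of the boundary circles of $S_0$. As $S_0$ is planar, they are isotopic. Thus $(*)$ holds with $h'=h$.

We may now assume that no component of $\partial\Omega$ is splitting. None bounds a disk in $S_0$, since $\Omega$ is incompressible. So $\partial\Omega$ cuts $S_0$ into annuli parallel to its boundary and a single surface $S'$ with $n$ boundary circles. The map $h$ preserves $S'$ and each of its boundary circles. Let $(W,Q)$ be the piece of the decomposition containing $S'$. Then $S'$ is a component of $\cl(\partial W-Q)$, and $h$ induces a homeomorphism of $(W,Q)$. The non-abelian group $\pi_1(S')$ injects into $\pi_1(X)$, so the component of $\partial W$ containing $S'$ is not a torus. Hence $W$ is not Seifert fibered, and two cases remain.

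\medskip
\noindent{\bf Case 1:} $W-Q$ is hyperbolic with totally geodesic boundary.
\medskip

The double of $W-Q$ along its boundary is a complete hyperbolic manifold of finite volume. It contains $\mathrm{int}(S')$ as a totally geodesic surface of finite area. By Mostow--Prasad rigidity \cite{Mo,Pr}, the double of $h$ is homotopic to an isometry. Closed geodesics of $\mathrm{int}(S')$ are also geodesics of the double, so $h$ preserves the marked length spectrum of $\mathrm{int}(S')$. A point of Teichm\"uller space is determined by its marked length spectrum. Hence $h|\mathrm{int}(S')$ is isotopic to an isometry.

Conformally, $\mathrm{int}(S')$ is the Riemann sphere with $n$ punctures. The isometry extends to an anticonformal automorphism of the sphere fixing all $n\geq4$ punctures. It is therefore the reflection in a circle passing through all of them. Take an arc of this circle joining two consecutive punctures, and let $c$ be the boundary of a small invariant neighborhood of the arc. Then $c$ is splitting, and $(*)$ holds with $h'=h$.

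\medskip
\noindent{\bf Case 2:} $W$ is an $I$-bundle over a surface $B$, and $Q$ is the preimage of $\partial B$.
\medskip

Here we replace $h|W$ by a standard map. Since $W$ is orientable, the bundle is determined by $B$, and $\cl(\partial W-Q)$ is the orientation double cover of $B$. If $B$ is orientable, then $B\cong S'$. If not, then $S'$ is the orientation double cover of $B$. In that case the sphere $\widehat{S'}$ covers $\widehat B$, and so $B$ is a projective plane with $n/2$ holes.

Accordingly, we can identify $S'$ with the unit sphere minus $n$ open round disks centered on the equator, in such a way that
$$W=S'\times[-1,1]\qquad\text{or}\qquad W=S'\times[-1,1]/(x,u)\sim(-x,-u).$$
In the second model the disks are taken in antipodal pairs. In both, $Q$ is the image of $\partial S'\times[-1,1]$, and the original surface $S'$ is the image of $S'\times\{1\}$. Let $\rho$ be the reflection of the sphere in the equator. It commutes with the antipodal map, so $r(x,u)=(\rho(x),u)$ defines an orientation reversing homeomorphism of $(W,Q)$ in either model. The map $r$ preserves each boundary circle of $S'$. It also preserves a splitting curve $c\subseteq S'$ surrounding two consecutive holes.

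Every component of $Q$ is an annulus with at least one boundary circle in $S'$. So both $h$ and $r$ take each such annulus to itself, preserve its two boundary circles, and reverse its orientation. Hence $r|Q$ is isotopic to $h|Q$, by an isotopy that may move points along $\partial Q$. Extending this isotopy over a small neighborhood of $Q$ in $W$, we change $r$ so that it agrees with $h$ on $Q$ and still preserves $c$.

Define $h'$ to be $r$ on $W$ and $h$ on all the other pieces. Since $r=h$ on $Q$, these maps fit together to form an orientation reversing homeomorphism of $X$ which agrees with $h$ on $P$. Thus $(*)$ holds.

\bigskip
\noindent{\bf Step 6: We prove that every marked manifold with a symmetry is refinable.}
\bigskip

We use induction on the complexity, the case of complexity $0$ being trivial. Given $(X,C)$ with a symmetry, let $(X',C)$ be as in Step 2, and let $(R,C)$ be a root of $(X',C)$. By Step 3, $(R,C)$ has a symmetry and $\kappa(R,C)\leq\kappa(X,C)$.

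If $\kappa(R,C)=0$, then $(R,C)$ is refinable. Otherwise, Step 5 gives a marked manifold $(R,C\cup c)$ with a symmetry and with complexity less than $\kappa(X,C)$. This is refinable by induction, and hence so is $(R,C)$. Applying Step 4 to each compression in turn, we see that $(X',C)$ is refinable. By Step 2, so is $(X,C)$.

\bigskip
\noindent{\bf Step 7: We find a symmetry $g$ of $(X_\Gamma,C_\Gamma)$ whose restriction to $\partial X_\Gamma$ is an involution.}
\bigskip

By Steps 1 and 6, there is a family $C'\supseteq C_\Gamma$ such that $(X_\Gamma,C')$ has complexity $0$ and has a symmetry $g$. We may assume that $g$ preserves a regular neighborhood $P'$ of $C'$ in $\partial X_\Gamma$. Each component of $\cl(\partial X_\Gamma-P')$ is a disk, an annulus, or a pair of pants. Any two orientation reversing homeomorphisms of such a surface which preserve each boundary circle are isotopic, if points are allowed to move along the boundary. So after an isotopy preserving $P'$, the map $g$ restricts to a reflection on each of these components.

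On each annulus of $P'$, choose coordinates $(\theta,u)\in(\R/\Z)\times[0,1]$ such that the curve of $C'$ is $u=\frac12$ and $g(\theta,u)=(-\theta,u)$ for $u=0,1$. The mapping class group of an annulus relative to its boundary is generated by a Dehn twist. So on this annulus $g$ is isotopic, relative to the boundary, to
$$(\theta,u)\longmapsto(ku-\theta,\,u)$$
for some integer $k$. Whatever the value of $k$, this map is an involution and preserves the curve $u=\frac12$. After these isotopies, $g$ is a symmetry of $(X_\Gamma,C_\Gamma)$ and $g|\partial X_\Gamma$ is an involution.

\bigskip
\noindent{\bf Step 8: We extend $g$ over $N(\Gamma)$ and obtain the mirror.}
\bigskip

On each circle $\partial D_e$, the map $g$ is a reflection. We extend it over $D_e$ by coning from the point $D_e\cap\Gamma$. Its fixed point set in $D_e$ is then a properly embedded arc through this point.

Now $g$ is defined on each sphere $\partial B_v$, where it is an orientation reversing involution fixing the non-empty set $\Gamma\cap\partial B_v$ pointwise. Such an involution is a reflection, so its fixed point set is a circle containing $\Gamma\cap\partial B_v$. We extend $g$ over $B_v$ by coning from $v$. Its fixed point set in $B_v$ is the cone on this circle, which is a disk $F_v$ containing $\Gamma\cap B_v$.

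We have now defined an orientation reversing homeomorphism of all of $M$. If an edge $e$ joins $v$ to $w$, then $F_v$ and $F_w$ meet along the fixed arc in $D_e$, and the disks have no other intersections. Hence $F=\bigcup_vF_v$ is a compact surface which contains $\Gamma$ and deformation retracts onto it. Since $g$ fixes $F$ pointwise, $F$ is the required mirror.
\end{proof}

\bigskip

\renewcommand{\refname}{References cited}
\begin{thebibliography}{99}

\bibitem{Bo} F. Bonahon, {\it Cobordism of automorphisms of surfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 16} (1983), 237--270.

\bibitem{BS} F. Bonahon and L. C. Siebenmann, {\it The characteristic toric splitting of irreducible compact 3-orbifolds}, Math. Ann. {\bf 278} (1987), 441--479.

\bibitem{Fl} E. Flapan, {\it Rigidity of graph symmetries in the 3-sphere}, J. Knot Theory Ramifications {\bf 4} (1995), 373--388.

\bibitem{FH} E. Flapan and H. Howards, {\it Intrinsic chirality of graphs in 3-manifolds}, arXiv:1406.3380.

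\bibitem{FW} E. Flapan and N. Weaver, {\it Intrinsic chirality of complete graphs}, Proc. Amer. Math. Soc. {\bf 115} (1992), 233--236.

\bibitem{FY} E. Flapan and S. Yu, {\it Symmetries of spatial graphs in 3-manifolds}, arXiv:1907.03130.

\bibitem{Ha} A. Hatcher, {\it Notes on basic 3-manifold topology}, lecture notes, Cornell University.

\bibitem{HM} C. Hog-Angeloni and S. Matveev, {\it Roots in 3-manifold topology}, Geom. Topol. Monogr. {\bf 14} (2008), 295--319.

\bibitem{JS} W. Jaco and P. Shalen, {\it Seifert fibered spaces in 3-manifolds}, Mem. Amer. Math. Soc. {\bf 21} (1979), no. 220.

\bibitem{JW} B. Jiang and S. Wang, {\it Achirality and planarity}, Commun. Contemp. Math. {\bf 2} (2000), 299--305.

\bibitem{Jo} K. Johannson, {\it Homotopy equivalences of 3-manifolds with boundaries}, Lecture Notes in Math. {\bf 761}, Springer, 1979.

\bibitem{Ko} M. Kobayashi, {\it Fixed point sets of orientation reversing involutions on 3-manifolds}, Osaka J. Math. {\bf 25} (1988), 877--879.

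\bibitem{LW} J. Lin and S. Wang, {\it Fixed subgroups of automorphisms of hyperbolic 3-manifold groups}, arXiv:1202.3200.

\bibitem{Mo} G. D. Mostow, {\it Strong rigidity of locally symmetric spaces}, Ann. of Math. Studies {\bf 78}, Princeton University Press, 1973.

\bibitem{Pr} G. Prasad, {\it Strong rigidity of $\Q$-rank 1 lattices}, Invent. Math. {\bf 21} (1973), 255--286.

\bibitem{Th} W. Thurston, {\it Three-dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. (N.S.) {\bf 6} (1982), 357--381.

\end{thebibliography}

\end{document}
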